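# Cofinite rings of differential operators

Claude

*Autonomous unpublished manuscript*

> We determine all subalgebras over which a ring of differential operators is a finitely generated module, with no condition on filtrations. If finiteness holds on both sides, these are exactly the invariants of finite groups of algebra automorphisms, taken on an unramified cover. This extends Knop's classification of graded cofinite subalgebras and answers the two questions at the end of his paper. As an application, the invariants of a Weyl algebra under a finite symplectic group are generated by two elements.

## 1. Introduction

Let $X$ be a smooth complex affine variety and $\mathcal D(X)$ its algebra of differential operators. We call a subalgebra $A\subseteq\mathcal D(X)$ *cofinite* if $\mathcal D(X)$ is finitely generated both as a left and as a right $A$-module. The aim of this paper is to find all of them.

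The basic example is $\mathcal D(X)^G$, where $G$ is a finite group of algebra automorphisms. The group need not act on $X$. On the affine line it may be generated by the Fourier transform, and then the only invariant functions are the constants.

Coverings give further examples. Let $\tilde X\to X$ be a connected étale Galois cover with group $H$, and let $G$ be a finite group of automorphisms of $\mathcal D(\tilde X)$ containing $H$. Then
$$\mathcal D(\tilde X)^G\subseteq \mathcal D(\tilde X)^H=\mathcal D(X)$$
is cofinite (Proposition 2.1). We prove that there is nothing else.

**1.1. Theorem.** *Let $X$ be a smooth affine variety and $A\subseteq\mathcal D(X)$ a cofinite subalgebra. Then $A=\mathcal D(\tilde X)^G$ for a connected finite étale Galois cover $\tilde X\to X$ and a finite group $G\subseteq\operatorname{Aut}\mathcal D(\tilde X)$ containing the covering group. In particular, the cofinite subalgebras of a Weyl algebra are precisely its fixed rings under finite groups.*

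Our starting point is the theorem of Knop [Kn, Thm. 7.1]. It treats subalgebras which are *graded cofinite*, meaning that $\operatorname{gr}\mathcal D(X)$ is finite over $\operatorname{gr}A$ for the order filtration. This is the special case in which $G$ preserves the order of operators. Knop's proof is built on the finite morphism $X\to\operatorname{Spec}(A\cap\mathcal O(X))$, which has no counterpart in general. In his final remark he asks for the classification of all cofinite subalgebras. As a first step he proposes the subalgebras of a Weyl algebra which are graded cofinite for the Bernstein filtration. Theorems 7.1 and 7.6 settle both problems.

The closest later results we know of assume that a symmetry is given in advance. Tikaradze [Ti1] showed that a domain which has $\mathcal D(X)$ as its fixed ring under a finite group is the ring of operators on a Galois cover. Cuadra, Etingof and Walton [CEW] showed that semisimple Hopf algebras act on Weyl algebras through groups. Here the group has to be constructed from the subalgebra alone. Like these authors we reduce modulo primes, and the arguments borrowed from them are marked where they occur.

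There are applications to generators. Levasseur and Stafford [LS] found generators of $\mathcal D(\mathbf A^n)^W$ for finite $W\subset GL_n(\mathbb C)$, and Knop showed that $2n+1$ elements suffice [Kn, Cor. 7.5]. We show that two suffice, for every finite $W\subset Sp_{2n}(\mathbb C)$. We also list the cofinite subalgebras of the first Weyl algebra.

The proof has five steps.

1. We reduce $A\subseteq\mathcal D(X)$ modulo $p$ without changing its rank.
2. The Poisson bracket forces the resulting extension of centers to be unramified in codimension one. Its Galois closure yields a cover of $X$ and a group acting on a skew field.
3. We show that this group preserves the regular differential operators. This is the central step, and it uses all powers of $p$.
4. A degree bound carries the group back to characteristic zero.
5. The simplicity argument of [LS] identifies $A$ with the fixed ring.

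The full result, Theorem 7.1, goes further than Theorem 1.1. It admits all the singular varieties admitted in [Kn], and it also describes the subalgebras for which finiteness holds on one side only.

## 2. Cofinite subalgebras: definition and examples

Varieties are irreducible, and automorphisms of algebras are linear over the ground field. Throughout, $X$ is a normal affine variety over $\mathbb C$ of dimension $n\ge1$. Following [Kn], we call $X$ *$\mathcal D$-finite* if $\operatorname{gr}\mathcal D(X)$ is finitely generated, and *$\mathcal D$-simple* if in addition $\mathcal D(X)$ is simple. Smooth varieties have both properties.

**Definition:** A subalgebra $A\subseteq\mathcal D(X)$ is *right* (*left*) *cofinite* if $\mathcal D(X)$ is a finitely generated right (left) $A$-module. It is *cofinite* if it is both.

**Definition:** A *Galois datum* $(\tilde X,G)$ for $X$ consists of the following:

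- a normal affine variety $\tilde X$ with a faithful action of a finite group $H$, such that $\tilde X/H=X$ and $\tilde X\to X$ is unramified in codimension one;
- a finite subgroup $G\subseteq\operatorname{Aut}\mathcal D(\tilde X)$ containing $H$.

In this situation $\mathcal D(\tilde X)^H=\mathcal D(X)$ by [Kn, 3.1, 3.2]. By purity of the branch locus, $\tilde X\to X$ is étale over the smooth part of $X$.

We use the following standard facts [Mo, Ch. 2]. Let $S$ be a simple $\mathbb C$-algebra and $G$ a finite group of automorphisms, none of which is inner except $1$. Then $S^G$ is simple, $S$ is finitely generated over $S^G$ on either side, and
$$\operatorname{End}(S_{S^G})=\bigoplus_{g\in G}S\,g.\tag{2.1}$$

**2.1. Proposition.** *Let $X$ be $\mathcal D$-simple and $(\tilde X,G)$ a Galois datum. Then the facts above apply to $S=\mathcal D(\tilde X)$. In particular, $\mathcal D(\tilde X)^G$ is simple and cofinite in $\mathcal D(X)$.*

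*Proof:* In a non-zero ideal of $S$, a non-zero element of minimal order commutes with all functions, so it is a function. The ideal then contains its norm, which lies in the simple ring $\mathcal D(X)$. Hence $S$ is simple.

A unit $u$ of $S$ has order zero, and conjugation by $u^N$ maps a vector field $\xi$ to $\xi-N\xi(u)/u$. So inner automorphisms of finite order are trivial.

Finally, averaging over $H$ shows that $\mathcal D(X)$ is a direct summand of the $S^G$-bimodule $S$. ∎

**Example:** The algebra $A=\mathbb C+x\mathcal D(\mathbf A^1)$ is right cofinite, because $1=\partial x-x\partial$ gives $\mathcal D(\mathbf A^1)=A+\partial A$. It is not simple, so it is not of the form $\mathcal D(\tilde X)^G$.

From now until the end of Section 6, $X$ is $\mathcal D$-finite, $B=\mathcal D(X)$, and $A\subseteq B$ is right cofinite. We write $B=\sum_i b_iA$ with finitely many $b_i$ and $b_1=1$. Both $A$ and $B$ are domains of finite Gelfand–Kirillov dimension, hence left and right Ore [MR, 8.1.21]. Let $K\subseteq L$ be their skew fields of fractions.

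**2.2. Lemma.** *The right $K$-space $L$ has a finite basis $e_1=1,e_2,\dots,e_r\in B$. There are non-zero $c,d\in A$ and right $A$-linear maps $\lambda_1,\dots,\lambda_r:B\to A$ with*
$$\lambda_j(e_i)=\delta_{ij}c,\qquad b_id\in\textstyle\sum_je_jA.\tag{2.2}$$
*Moreover, $B\cap K=\bigcap_{j\ge2}\ker\lambda_j$, and $\lambda_1(y)=cy$ for $y\in B\cap K$. In particular, $c(B\cap K)\subseteq A$.*

*Proof:* The space $\sum b_iK$ is finite dimensional and stable under left multiplication by $B$. It is therefore also stable under the inverses of non-zero elements of $B$, so it equals $L$. This gives the basis. Let $\kappa_j:L\to K$ be the coordinate maps. Choose $c,d\neq0$ in $A$ such that all $c\,\kappa_j(b_i)$ and $\kappa_j(b_i)\,d$ lie in $A$, and put $\lambda_j=c\,\kappa_j|_B$. ∎

## 3. Arithmetic models

For a smooth scheme $Y$ over any base, let $\mathcal D_Y$ be the sheaf of crystalline differential operators and $\mathcal D(Y)$ its ring of sections. In étale coordinates, $\mathcal D_Y$ is the free $\mathcal O_Y$-module on the monomials $\partial^\alpha$. Over $\mathbb C$ this is the usual notion.

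Choose $f,h\in\mathcal O(X)\setminus\{0\}$ such that $U=X_f\cup X_h$ is smooth and its complement has codimension at least two. For smooth $X$ take $f=h=1$. By normality, $B=\mathcal D(U)$.

A connected étale Galois cover will be called *small* if its degree divides $r!$. Since $\pi_1(U)$ is finitely generated, $U$ has only finitely many small covers.

**3.1. Lemma.** *There are a finitely generated subring $R\subset\mathbb C$, smooth over $\mathbb Z$ and containing $1/(2r)!$, a model $X_R$ of $X$ on which $f,h$ are defined, and finitely generated $R$-algebras $A_R\subseteq B_R\subseteq\mathcal D(U_R)$ with $A_R\subseteq A$, such that the following holds for every homomorphism of $R$ to an algebraically closed field $k$.*

*i) $U_R$ is smooth with geometrically integral fibers, $B_R$ is flat over $R$, and $B_R\otimes_Rk=\mathcal D(U_k)$.*

*ii) $B_R=\sum b_iA_R$ and $\lambda_j(B_R)\subseteq A_R$. We have $e_j\in B_R$ and $c,d\in A_R$, and (2.2) holds with $A_R$ in place of $A$. The images of $c$ and $d$ in $\mathcal D(U_k)$ are non-zero.*

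*iii) Every small cover $\tilde U\to U$ extends to an étale Galois cover $\tilde U_R\to U_R$. The scheme $\tilde U_R$ is the complement of a relative simple normal crossings divisor in a smooth projective $R$-scheme. This projective scheme and the components of the divisor have geometrically integral fibers.*

*iv) Every small cover of $U_k$ is one of the $\tilde U_k$.*

*Proof:* We enlarge $R$ finitely many times. Resolution of singularities and spreading out give *iii)* and the assertions on $U_R$.

Grothendieck's specialization theorem applies to the complement of a relative normal crossings divisor in a smooth proper scheme. It identifies the maximal prime-to-$p$ quotients of the fundamental groups of the geometric generic fiber and of a geometric fiber of characteristic $p$ ([SGA1, XIII], [LO, Cor. A.12]). As $r!$ is invertible in $R$, this gives *iv)*.

Let $B_R$ be generated by finitely many operators whose symbols generate $\operatorname{gr}B$. Among them we include generators of $\mathcal O(X_R)$. We also include generators of the modules of vector fields on $(X_R)_f$ and $(X_R)_h$, multiplied by suitable powers of $f$ and $h$. Then the left $\mathcal O(X_R)$-module $B_R$ restricts to $\mathcal D_{U_R}$ on $U_R$. Since $\mathbb C$ is flat over $R$, we have $B_R\otimes_R\mathbb C=B$.

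Let $A_R$ be generated by $c$, $d$, the $\lambda_j(b_i)$, the coefficients in (2.2), and coefficients expressing $yb_i$ in terms of the $b_j$, where $y$ runs through the generators of $B_R$. After enlarging $R$ we obtain *ii)*.

Weight each generator of $B_R$ by its order. We may assume that the commutator of two generators is an $R$-combination of words of smaller weight. Then $B_R$ has a filtration whose associated graded algebra is commutative and finitely generated. So $B_R$ is Noetherian, and generic flatness holds for its finitely generated modules.

Apply this to the terms and the homology of the Koszul complex
$$0\to B_R\to B_R^2\to B_R\to0$$
of left multiplication by $f,h$. This is a complex of right $B_R$-modules. After localizing $R$, terms and homology are flat, so homology commutes with base change. The equality $B=\mathcal D(U)$ says that $H_1$ and $H_2$ vanish over $\mathbb C$. Hence they vanish over $R$ and over $k$. Thus the local cohomology of $B_R\otimes k$ along $\{f=h=0\}$ vanishes in degrees $0$ and $1$. This means $B_R\otimes k=\mathcal D(U_k)$.

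A last localization makes $R$ smooth over $\mathbb Z$. ∎

## 4. The center modulo $p$

In this section and the next we fix $R\to k$, with $k$ algebraically closed of characteristic $p>0$. Note that $p>2r$. By smoothness we can lift this map to the ring of Witt vectors $\Lambda=W(k)$. An index $m\geq1$ denotes base change to $\Lambda/p^m$, as in $U_m$ and $B_m$.

The algebra $A_m$ is an exception to this rule. We define it as the reduction modulo $p^m$ of
$$\{b\in B_R\otimes_R\Lambda\mid p^jb\in\Lambda A_R\text{ for some }j\}.$$
It is a subalgebra of $B_m$, flat over $\Lambda/p^m$. The $\lambda_j$ induce right $A_m$-linear maps $B_m\to A_m$.

We often use that a map of flat $\Lambda/p^m$-modules is injective, or surjective, as soon as it is so modulo $p$. The next lemma is well known; compare [SV].

**4.1. Lemma.** *Let $S$ be a $\Lambda/p^m$-algebra, $z$ a central element of $S/pS$, and $\hat z\in S$ a lift. Then $\tau(z):=\hat z^{\,p^{m-1}}$ is central in $S$ and independent of the lift.*

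*Proof:* If $y$ is central modulo $p$, then $\sum_{i=0}^{p-1}y^iwy^{p-1-i}\in pS$ for all $w$. Let $j\ge1$. It follows that $[y,S]\subseteq p^jS$ implies $[y^p,S]\subseteq p^{j+1}S$. It also follows that $(y+p^jw)^p\equiv y^p$ modulo $p^{j+1}$. Now use induction. ∎

In particular, $\tau(z)$ lies in every subring which contains some lift of $z$.

Suppose $S$ is flat and $\Sigma$ is a multiplicative set of central non-zero-divisors of $S/pS$. We define $\Sigma^{-1}S$ by inverting $\tau(\Sigma)$. This algebra is flat, it reduces to $\Sigma^{-1}(S/pS)$, and all lifts of elements of $\Sigma$ are units in it.

By [BMR, §2], $\mathcal D_{U_1}$ is an Azumaya algebra of rank $p^{2n}$ on $M=T^*U_1^{(1)}$, the cotangent bundle of the Frobenius twist. This description is compatible with étale pull-back. If $x_i$ are étale coordinates, then $x_i^p,\partial_i^p$ are étale coordinates on $M$. Hence $B_1=\mathcal D(U_1)$ has center $Z=\mathcal O(M)$, and its skew field of fractions has dimension $p^{2n}$ over $F=k(M)$.

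Let $L_m$ and $K_m$ be the localizations of $B_m$ and $A_m$ at all non-zero central elements of $B_1$ and $A_1$, respectively. By Posner's theorem, $K_1$ is the skew field of fractions of $A_1$. We have $K_m\subseteq L_m$. The divisibility argument in the next proof is taken from [CEW, §3].

**4.2. Proposition.** *The center of $K_1$ is $F_0=K_1\cap F$. We have $L_1=K_1\otimes_{F_0}F$ and $[F:F_0]=r$. The maps $\lambda_j$ extend to right $K_m$-linear maps $L_m\to K_m$.*

*Proof:* As in Lemma 2.2, $L_1=\sum b_iK_1=B_1\otimes_{A_1}K_1$. So the $\lambda_j$ extend to $L_1$. Since $c,d\ne0$ in $B_1$, the relations (2.2) show that $e_1,\dots,e_r$ is a right $K_1$-basis of $L_1$.

The dimension of $L_1$ over its skew subfield $K_1F$ divides both $r$ and $p^{2n}$. Hence $K_1F=L_1$. So the center of $K_1$ lies in $F$, and the simple algebra $K_1\otimes_{F_0}F$ maps isomorphically onto $L_1$.

It follows that $L_m$ is already the localization of $B_m$ at the non-zero central elements of $A_1$. This gives the last claim. ∎

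**4.3. Proposition.** *The ring $Z_0=Z\cap F_0$ is a normal finitely generated $k$-algebra with field of fractions $F_0$, and $Z$ is finite over it. The variety $M$ is an open subset of $\operatorname{Spec}Z$ containing all primes of height one.*

*Proof:* Let $A^\circ\subseteq A_1$ be the image of $A_R\otimes k$. It is a finitely generated PI algebra. By Shirshov's height theorem [MR, §13.8], it is spanned by products of bounded length of powers of finitely many fixed elements. The reduced characteristic polynomials of these elements have coefficients in $Z$, and also in $F_0$ by Proposition 4.2. Let $T\subseteq Z_0$ be the $k$-algebra generated by these coefficients.

Then $TA^\circ$ is finite over $T$, and so is $B_1=\sum b_iA^\circ$. Hence $Z$ and $Z_0$ are finite over $T$. Every element of $F$ has the form $z/t$ with $z\in Z$ and $t\in T$, so $F_0$ is the field of fractions of $Z_0$. Normality is inherited from $Z$.

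Finally, $M$ is the union of the two principal open sets defined by $f^p$ and $h^p$. Since $\mathcal O(M)=Z$ and $Z$ is normal and Noetherian, the complement contains no divisor. ∎

For $z,z'\in F$ with lifts $\hat z,\hat z'\in L_2$, put
$$\{z,z'\}=p^{-1}[\hat z,\hat z']\bmod p.$$
This is independent of the lifts and defines a $k$-linear Poisson bracket on $F$, as in [BK]. From $[\partial^p,x^p]\equiv p!$ modulo $p^2$ we get $\{\partial_i^p,x_j^p\}=-\delta_{ij}$. So the bracket is, up to sign, the symplectic bracket of $M$. Elements of $F_0$ can be lifted to $K_2$, and therefore
$$\{F_0,F_0\}\subseteq K_1\cap F=F_0.\tag{4.1}$$

**4.4. Proposition.** *The extension $Z_0\subseteq Z$ is unramified at every prime $P\subset Z$ of height one.*

*Proof:* Let $Q=P\cap Z_0$ and let $e$ be the ramification index. Since $r<p$, the extension of residue fields is separable and $p\nmid e$.

Let $s_1\in F_0$ be a uniformizer at $Q$. Let $s_2,\dots,s_{2n}\in (Z_0)_Q$ lift a separating transcendence basis of the residue field. If $t$ is a uniformizer at $P$, then $t,s_2,\dots,s_{2n}$ are étale coordinates at $P$. The bracket is non-degenerate at $P$, so the Pfaffian satisfies
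$$\operatorname{Pf}\big(\{s_i,s_j\}\big)=\text{unit}\cdot\frac{\partial s_1}{\partial t}.$$
The right side has valuation $e-1$ at $P$. The left side lies in $F_0$ by (4.1), so its valuation is divisible by $e$. Thus $e=1$. ∎

Let $\tilde F$ be the Galois closure of $F|F_0$. Put $G=\operatorname{Gal}(\tilde F|F_0)$ and $H=\operatorname{Gal}(\tilde F|F)$. Then $|G|$ divides $r!$ and $[G:H]=r$. For the descent from $M$ to $U_1$ in the next proof, compare [Ti1, Lemma 1].

**4.5. Corollary.** *There is a small cover $\tilde U\to U$ with group $H$ such that the skew field of fractions of $\mathcal D(\tilde U_1)$ is*
$$\tilde L_1=L_1\otimes_F\tilde F=K_1\otimes_{F_0}\tilde F.$$
*Thus $G$ acts on $\tilde L_1$ with fixed ring $K_1$, and $H$ acts by covering transformations.*

*Proof:* By Proposition 4.4, $\tilde F|F_0$ is unramified over every height one prime of $Z_0$. By purity, the normalization $\tilde M$ of $M$ in $\tilde F$ is étale over $M$.

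The generic fiber of $M\to U_1^{(1)}$ is an affine space. Over a separably closed field, an affine space has no non-trivial connected étale Galois cover of degree prime to $p$. Hence $\tilde F=FE$ for a Galois extension $E$ of $k(U_1^{(1)})$ with group $H$.

It follows that $\tilde M$ is the pull-back of the normalization of $U_1^{(1)}$ in $E$. Restriction to the zero section shows that this normalization is étale. It is the Frobenius twist of a small cover of $U_1$, and Lemma 3.1 *iv)* applies. ∎

## 5. Regularity of the action

So far $G$ acts only on a skew field. We now show that it preserves $\mathcal D(\tilde U_1)$. This is a question in codimension one, so we fix a height one prime $Q$ of $Z_0$.

Let $\mathfrak o$ be the integral closure of $(Z_0)_Q$ in $\tilde F$. It is finite and étale over $(Z_0)_Q$, whose residue field is infinite. Hence it is generated by one element $\theta$, and $\theta-g\theta$ is a unit of $\mathfrak o$ for all $g\ne1$.

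Only finitely many points of $M$ lie over $Q$. Choose an affine open subset $V\subseteq U_R\otimes_R\Lambda$ which contains their images in $U_1$ and carries étale coordinates $x_1,\dots,x_n$. Let $\tilde V$ be its preimage in $\tilde U_R\otimes_R\Lambda$. Let $\Sigma$ be the set of central elements of $\mathcal D(V_1)$ which vanish at none of the points over $Q$. Put
$$C_m=\Sigma^{-1}\mathcal D(V_m)\subseteq L_m,\qquad\tilde C_m=\Sigma^{-1}\mathcal D(\tilde V_m)\subseteq\tilde L_m.$$
Here $\tilde L_m$ is the localization of $\mathcal D(\tilde V_m)$ at all non-zero central elements of $\mathcal D(V_1)$. The ring $\tilde C_1$ is the semilocal stalk over $Q$ of the Azumaya algebra $\mathcal D_{\tilde U_1}$, and its center is $\mathfrak o$.

Let $\hat C\subseteq\hat L$ be the inverse limits of $\tilde C_m\subseteq\tilde L_m$. They have no $p$-torsion and reduce to $\tilde C_m$ and $\tilde L_m$ modulo $p^m$. In particular,
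$$\hat C\cap p\hat L=p\hat C.\tag{5.1}$$

**5.1. Lemma.** *Every $g\in G$ lifts uniquely to an automorphism of $\tilde L_m$ fixing $K_m$. Hence $G$ acts on all $\tilde L_m$ and on $\hat L$. We have $\tilde L_m^G=K_m$, and $g\tau(z)=\tau(gz)$ for $z\in\tilde F$.*

*Proof:* Let $q=p^{m-1}$. Apply $\tau$ to the coefficients of the minimal polynomial of $\theta$ over $F_0$. This gives a monic polynomial $\varphi$ whose coefficients lie in $K_m$ and are central in $\tilde L_m$. Modulo $p$ it is the minimal polynomial of the primitive element $\theta^q$, with simple roots $g\theta^q$.

By Hensel's lemma in the center of $\tilde L_m$, there are central roots $\theta_g$ of $\varphi$ with $\theta_g\equiv\tau(g\theta)$ modulo $p$. The homomorphisms
$$\psi_g:K_m[T]/(\varphi)\to\tilde L_m,\qquad T\mapsto\theta_g,$$
are bijective modulo $p$, hence bijective. Then $\psi_g\psi_1^{-1}$ lifts $g$.

By Lemma 4.1, any lift of $g$ sends $\tau(z)$ to $\tau(gz)$. Since $K_m$ and $\tau(\theta)$ generate $\tilde L_m$, the lift is unique. As $p\nmid|G|$, the equality $\tilde L_m^G=K_m$ can be checked modulo $p$. ∎

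Call an ideal $I\subseteq\hat C$ *saturated* if $py\in I$ implies $y\in I$ for $y\in\hat C$. The next lemma replaces simplicity, which is lost modulo $p$. Ideals of this kind are studied in greater generality in [Ti2].

**5.2. Lemma.** *Every non-zero saturated two-sided ideal $I\subseteq\hat C$ maps onto $\tilde C_1$.*

*Proof:* For multi-indices $\alpha,\beta$ consider the operator
$$\delta^{\alpha,\beta}=\frac{(\operatorname{ad}\partial)^\alpha(\operatorname{ad}x)^\beta}{\alpha!\,\beta!}.$$
It preserves $\mathcal D(\tilde V)$, because for a function $a$ we have
$$\delta^{\alpha,\beta}(a\,\partial^\gamma)=\pm\binom\gamma\beta\frac{\partial^\alpha(a)}{\alpha!}\,\partial^{\gamma-\beta}.$$
Its numerator is linear over the center. So the numerator maps $\tilde C_m$ into $\alpha!\beta!\,\tilde C_m$ for every $m$, and $\delta^{\alpha,\beta}$ is defined on $\hat C$. It preserves $I$ because $I$ is saturated.

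The image of $I$ in $\tilde C_1$ is non-zero, again by saturation. Its intersection $J$ with $\mathcal D(\tilde V_1)$ is thus a non-zero ideal, stable under all $\delta^{\alpha,\beta}$. Take $0\ne\sum a_\gamma\partial^\gamma\in J$ and apply $\delta^{0,\beta}$, where $\beta$ is maximal with $a_\beta\ne0$. This gives $a_\beta\in J$. Then all Hasse derivatives of $a_\beta$ lie in $J$. They have no common zero on the irreducible variety $\tilde V_1$, so $1\in J$. ∎

The maps $\lambda_j$ now provide a denominator for $g(\hat C)$ which is valid modulo all powers of $p$ at once.

**5.3. Lemma.** *There is $u\in\hat C$, non-zero modulo $p$, with $u\hat C\subseteq g(\hat C)$ for all $g\in G$.*

*Proof:* Put $S_m=\bigcap_g g(\tilde C_m)$. This ring contains $K_m\cap\tilde C_m$.

The ring $C_m$ is also the localization of $B_m$ at $Z_0\setminus Q$, as one checks modulo $p$. Since $\tau(Z_0)\subseteq K_m$, it follows that $\lambda_1(C_m)\subseteq K_m\cap C_m$. Summation over the covering transformations maps $\tilde L_m$ to $L_m$ and $\tilde C_m$ to $C_m$. Composing it with $\lambda_1$, we obtain a right $K_m$-linear map
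$$\mu:\tilde L_m\to K_m\quad\text{with}\quad\mu(\tilde C_m)\subseteq S_m,\quad\mu(1)=|H|\,c.$$

Let $\vartheta=\tau(\theta)$. The elements $g\vartheta=\tau(g\theta)$ and the inverses of their differences generate a $G$-stable central subring of $\tilde C_m$. This subring lies in $S_m$. Define elements $\alpha_l$ in it by
$$\prod_{g\ne1}\frac{T-g\vartheta}{\vartheta-g\vartheta}=\sum_l\alpha_lT^l.$$
Then $\sum_l\alpha_l\,g(\vartheta^l)=\delta_{g,1}$. With $\operatorname{tr}=\sum_{g\in G}g:\tilde L_m\to K_m$ this gives
$$y=\sum_l\alpha_l\operatorname{tr}(\vartheta^ly)\qquad\text{for all }y\in\tilde L_m.\tag{5.2}$$

Put $u_m=\sum_l\mu(\alpha_l)\vartheta^l$. Applying $\mu$ to (5.2) yields $\mu(y)=\operatorname{tr}(u_my)$ for all $y$. By (5.2) this property determines $u_m$. So the $u_m$ are compatible and define $u\in\hat L$. It is non-zero modulo $p$ because $\mu(1)$ is. Finally, for $y\in\tilde C_m$,
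$$u_my=\sum_l\alpha_l\operatorname{tr}(u_m\vartheta^ly)=\sum_l\alpha_l\,\mu(\vartheta^ly)\in S_m.$$
Passing to the limit gives $u\hat C\subseteq g(\hat C)$ for all $g$, and in particular $u\in\hat C$. ∎

**5.4. Theorem.** *The group $G$ preserves $\mathcal D(\tilde U_1)$.*

*Proof:* Fix $g\in G$ and consider
$$I=\{t\in\hat C\mid t\,\hat C\,g(\hat C)\subseteq\hat C\}.$$
This is a two-sided ideal of $\hat C$, and it is saturated by (5.1). Lemma 5.3 gives $u\hat C\subseteq g(\hat C)$. Applied to $g^{-1}$, it gives $g(u)g(\hat C)\subseteq\hat C$. Hence $I$ contains $g(u)u$, which is non-zero because $\tilde L_1$ is a skew field.

By Lemma 5.2, $I$ contains an element congruent to $1$ modulo $p$. Reducing modulo $p$, we get $g(\tilde C_1)\subseteq\tilde C_1$.

Now let $Q$ vary. Since $\mathcal D_{\tilde U_1}$ is locally free on the smooth variety $\tilde M$, the intersection of the rings $\tilde C_1$ is $\mathcal D(\tilde U_1)$. ∎

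## 6. Return to characteristic zero

By a *degree function* on a domain we mean a map $\nu$ to $\mathbb Z\cup\{-\infty\}$, finite except at $0$, such that
$$\nu(yy')=\nu(y)+\nu(y'),\qquad\nu(y+y')\le\max(\nu(y),\nu(y')).$$
The idea of bounding degrees uniformly in $p$ by means of an algebraic equation appears in [Ti1].

**6.1. Lemma.** *If $\sum_{l=0}^ey^la_l=0$ with $a_e\ne0$, then $\nu(y)\le\max_l\big(\nu(a_l)-\nu(a_e)\big)$.*

*Proof:* Otherwise $\nu(y)>0$, and $y^ea_e$ has larger degree than every other term. ∎

Let $Y$ be the complement of a simple normal crossings divisor $\Delta_1\cup\dots\cup\Delta_s$ in a smooth projective variety $\overline Y$ over an algebraically closed field. Let $\mathcal D^{\log}$ be the sheaf of crystalline operators generated by $\mathcal O_{\overline Y}$ and the logarithmic vector fields.

For $y\in\mathcal D(Y)$ let $\nu_0(y)$ be its order. For $j\ge1$ let $t$ be a local equation of $\Delta_j$. Let $\nu_j(y)$ be the least $a\in\mathbb Z$ such that $t^ay$ lies in the stalk of $\mathcal D^{\log}$ at the generic point of $\Delta_j$.

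These are degree functions in every characteristic. Indeed, $t$ normalizes the stalk. The quotient of the stalk by $t$ is a domain, since its associated graded ring is a polynomial ring over the function field of $\Delta_j$. For $N=(N_0,\dots,N_s)\in\mathbb Z^{s+1}$ we have
$$\{y\in\mathcal D(Y)\mid\nu_j(y)\le N_j\text{ for all }j\}=\Gamma\Big(\overline Y,\ \mathcal O\big(\textstyle\sum_{j\ge1}N_j\Delta_j\big)\otimes\mathcal D^{\log}_{\le N_0}\Big).\tag{6.1}$$
The sheaf on the right is a vector bundle. It can be formed in families, compatibly with base change.

**6.2. Theorem.** *Let $X$ be normal and $\mathcal D$-finite, and let $A\subseteq\mathcal D(X)$ be right cofinite with skew field of fractions $K$. Then there is a Galois datum with $\mathcal D(\tilde X)^G=\mathcal D(X)\cap K$ and $[G:H]=r$.*

*Proof:* We pass through an ultraproduct, as in [Ts]. The ring $R$ is countable. So there are homomorphisms $R\to k_i=\overline{\mathbb F}_{p_i}$, $i\in\mathbb N$, such that every non-zero element of $R$ is killed by only finitely many of them. Fix a non-principal ultrafilter on $\mathbb N$; the words "almost all" refer to it. The ultraproduct of the $k_i$ is algebraically closed, contains $R$, and has the cardinality of the continuum. We may therefore identify it with $\mathbb C$ as an $R$-algebra.

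For each $i$, Corollary 4.5 and Theorem 5.4 give a small cover and a group $G_i$. The cover is the same for almost all $i$. Call it $\tilde U$, and let $H$ be its group. Let $\tilde X$ be the normalization of $X$ in $\mathbb C(\tilde U)$. Then $\tilde X\to X$ is unramified in codimension one, and $\tilde B:=\mathcal D(\tilde X)$ equals $\mathcal D(\tilde U)$.

The ultraproduct $G$ of the $G_i$ is a finite group containing $H$ with index $r$. It acts $\mathbb C$-linearly on the ultraproduct $\Pi$ of the rings $\mathcal D(\tilde U_{k_i})$, which is a domain. There is a natural $H$-equivariant homomorphism
$$\iota:\tilde B=\mathcal D(\tilde U_R)\otimes_R\mathbb C\to\Pi.$$

Use the compactification from Lemma 3.1 *iii)*. For fixed $N$, after inverting one element of $R$, the sections of the bundle in (6.1) form a free module of finite rank which commutes with base change. So $\iota$ maps the space (6.1) over $\mathbb C$ bijectively onto the ultraproduct of the corresponding spaces over the $k_i$. This has three consequences:

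- $\iota$ is injective;
- if $\iota(y)=(y_i)$, then $\nu_j(y_i)=\nu_j(y)$ for almost all $i$;
- the image of $\iota$ consists of the classes of sequences on which all $\nu_j$ are bounded above.

The group $G$ fixes $\iota(\mathbb CA_R)$. This ring contains $\iota(c)$ and $\iota(cA)$, because $cA\subseteq\lambda_1(B)$. Since $\Pi$ is a domain, $G$ fixes $\iota(A)$.

Let $y\in\tilde B$. The ring $\tilde B$ lies in $\mathbb C(\tilde X)\otimes_{\mathbb C(X)}L$, which is a finite dimensional right $K$-space. So there is a non-trivial relation $\sum y^la_l=0$ with $a_l\in A$. For $g\in G$, the element $g\iota(y)$ satisfies the same relation. Lemma 6.1 bounds all $\nu_j$ on almost all of its components, independently of $i$. Hence $g\iota(y)\in\iota(\tilde B)$, and $G$ acts on $\tilde B$.

The action is faithful. Suppose $g=(g_i)$ acts trivially. Then almost all $g_i$ fix the generators of $B_R\otimes k_i$, so $g\in H$. But $H$ acts faithfully.

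Since $G$ fixes $A$, it fixes $B\cap K$. Conversely, let $y\in\tilde B^G\subseteq\tilde B^H=B$. Almost all components $y_i$ are fixed by $G_i$, so they lie in the respective skew fields $K_1$. For $j\ge2$ this gives $\lambda_j(y_i)=\lambda_j(1)y_i=0$. Hence $\lambda_j(y)=0$, and $y\in K$ by Lemma 2.2. ∎

## 7. The main theorem and its applications

We can now prove the classification.

**7.1. Theorem.** *Let $X$ be a normal $\mathcal D$-simple affine variety and $A\subseteq\mathcal D(X)$ a subalgebra.*

*i) $A$ is cofinite if and only if $A=\mathcal D(\tilde X)^G$ for some Galois datum $(\tilde X,G)$.*

*ii) $A$ is right cofinite if and only if $I\subseteq A\subseteq\mathcal D(\tilde X)^G$ for some Galois datum and some non-zero right ideal $I$ of $\mathcal D(\tilde X)^G$.*

*Proof:* Let $A$ be right cofinite and put $A'=\mathcal D(X)\cap K$. Theorem 6.2 gives $A'=\mathcal D(\tilde X)^G$, and this ring is simple by Proposition 2.1. By Lemma 2.2, $A$ contains the right ideal $cA'$.

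If $A$ is also left cofinite, the left-handed version of Lemma 2.2 gives $A'c'\subseteq A$ for some $c'\ne0$ in $A$. As in [LS], $A$ then contains the non-zero two-sided ideal $A'c'cA'$ of $A'$. So $A=A'$.

The converse in *i)* is Proposition 2.1. For the converse in *ii)*, put $A'=\mathcal D(\tilde X)^G$. By simplicity, $1\in\sum y_jI$ for finitely many $y_j\in A'$. Then $A'=\sum y_jI=\sum y_jA$. Since $A'$ is right cofinite, so is $A$. ∎

**7.2. Corollary.** *For $X$ as above, a right cofinite subalgebra is cofinite if and only if it is simple.*

*Proof:* Cofinite subalgebras are simple by Theorem 7.1 and Proposition 2.1. Conversely, let $A$ be simple and right cofinite. Its ideal $AcA'$ then equals $A$. So $A$ is a right $A'$-module containing $1$, and $A=A'$. ∎

Next we locate the graded cofinite subalgebras within the classification.

**7.3. Lemma.** *Let $(\tilde X,G)$ be a Galois datum and $A=\mathcal D(\tilde X)^G$. Let $\nu$ be a degree function on $\mathcal D(\tilde X)$ which is non-negative on non-zero elements. If $\operatorname{gr}_\nu\mathcal D(X)$ is a finitely generated right $\operatorname{gr}_\nu A$-module, then $\nu(gy)\le\nu(y)$ for all $g\in G$ and $y\in\mathcal D(X)$.*

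*Proof:* There are finitely many $b_i$ such that every $y\in\mathcal D(X)$ can be written as $\sum b_ia_i$ with $a_i\in A$ and $\nu(a_i)\le\nu(y)$. Thus $\nu(gy)\le\nu(y)+\max_i\nu(gb_i)$. Apply this to $y^N$, divide by $N$, and let $N\to\infty$. ∎

**Remark:** Knop's description of graded cofinite subalgebras is recovered as follows. Let $\nu$ be the order. If $A$ is graded cofinite, the lemma shows that $G$ maps $\mathcal O(X)$ into $\mathcal O(\tilde X)$. Since $\mathcal O(\tilde X)$ is integral over $\mathcal O(X)$, Lemma 6.1 shows that $G$ preserves $\mathcal O(\tilde X)$. So $g\in G$ induces an automorphism $\bar g$ of $\tilde X$, and $g=\Phi_{\omega_g}\bar g$. Here $\omega_g$ is a closed $1$-form on the smooth part of $\tilde X$, and $\Phi_\omega$ fixes functions and sends a vector field $\xi$ to $\xi+\omega(\xi)$.

The $\omega_g$ form a cocycle which vanishes on $H$. Their average $\omega$ satisfies $\omega_g=\omega-\bar g\omega$. Hence $\omega$ descends to $X$, and $g=\Phi_\omega\bar g\Phi_\omega^{-1}$. With $Y=\tilde X/\overline G$ we get $A=\Phi_\omega\mathcal D(X,Y)$ in the notation of [Kn]. The morphism $X\to Y$ is uniformly ramified, since it has the same ramification numbers as the Galois cover $\tilde X\to Y$.

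When there are no covers, we obtain a complete Galois correspondence.

**7.4. Theorem.** *Let $X$ be normal and $\mathcal D$-simple with simply connected smooth part. Then $G\mapsto\mathcal D(X)^G$ is a bijection from the finite subgroups of $\operatorname{Aut}\mathcal D(X)$ onto the cofinite subalgebras of $\mathcal D(X)$.*

*Proof:* Every Galois datum has $\tilde X=X$, so the map is onto.

For injectivity, let $\varphi$ be an automorphism fixing $\mathcal D(X)^G$ pointwise. We show $\varphi\in G$. By (2.1), $\varphi=\sum_gy_g\,g$ with $y_g\in\mathcal D(X)$. Multiplicativity of $\varphi$ gives $\varphi(y)y_g=y_g\,g(y)$ for all $y$. By simplicity, any non-zero $y_g$ is a unit, hence an invertible function. On $X$ such a function has roots of all orders, so it is constant. Thus $\varphi=g$. ∎

Every finite group of automorphisms of the first Weyl algebra is conjugate to a subgroup of $SL_2(\mathbb C)$; see [AHV]. This gives:

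**7.5. Corollary.** *Up to automorphisms, the cofinite subalgebras of $\mathbb C\langle x,\partial\rangle$ are the fixed rings of the finite subgroups of $SL_2(\mathbb C)$, that is, of the cyclic, binary dihedral, binary tetrahedral, binary octahedral and binary icosahedral groups.*

Now let $\mathcal W=\mathcal D(\mathbf A^n)$ carry the Bernstein filtration. Then $\operatorname{gr}\mathcal W=\mathbb C[V]$ for a symplectic space $V$ of dimension $2n$. The automorphisms preserving this filtration form the affine symplectic group $Sp(V)\ltimes V$.

**7.6. Theorem.** *A subalgebra of $\mathcal W$ is graded cofinite for the Bernstein filtration if and only if a translation carries it to $\mathcal W^W$ for a finite subgroup $W\subset Sp(V)$.*

*Proof:* Such a subalgebra is cofinite, so it equals $\mathcal W^G$ for a finite group $G$. Lemma 7.3 gives $G\subset Sp(V)\ltimes V$. A finite group of affine maps has a fixed point, so a translation conjugates $G$ into $Sp(V)$. The converse follows from $\operatorname{gr}\mathcal W^W=\mathbb C[V]^W$. ∎

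For the application to generators we need a commutative lemma. Write $\xi_f=\{f,\cdot\}$ for the Hamiltonian vector field of $f\in\mathbb C[V]$.

**7.7. Lemma.** *Let $W\subset Sp(V)$ have finite order $w$, and let $P$ be the space of homogeneous invariants of degree $N=4nw$. There are $f,h\in P$ such that $f$ defines a smooth hypersurface in $\mathbf P(V)$ and the polynomials $\xi_f^{\,j}h$, $j\ge0$, have no common zero except $0$.*

*Proof:* The orbit products of linear forms show that the invariants of degree $w$ have no base point on $\mathbf P(V)$. The same then holds for $P$. By Bertini's theorem, a general $f\in P$ defines a smooth hypersurface.

We claim that $S_f=\{[v]\in\mathbf P(V)\mid\xi_f(v)\in\mathbb Cv\}$ is finite for general $f$. Let $\Gamma\subseteq W$ be the stabilizer of a line $[v]$, and let $E\subseteq V$ be the eigenspace of $\Gamma$ containing $v$. Only finitely many subspaces $E$ arise in this way.

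Since $N\ge2w$, there is a form $\varphi$ of degree $N$ with any prescribed differential at $v$ which vanishes to second order on the other lines in the orbit of $[v]$. Its orbit sum $f=\sum_{\gamma\in W}\varphi\circ\gamma$ satisfies $df(v)|_E=|\Gamma|\,d\varphi(v)|_E$, because $w$ divides $N$. So the map $P\to E^*$, $f\mapsto df(v)|_E$, is onto.

The condition $[v]\in S_f$ confines $df(v)$ to a line. It therefore imposes at least $\dim E-1=\dim\mathbf P(E)$ linear conditions on $f$. Hence the pairs $([v],f)$ with $[v]\in S_f$ form a set of dimension at most $\dim P$. This proves the claim.

Fix a general $f$. If all $\xi_f^{\,j}h$ vanish at $v$, then $h$ vanishes on the local integral curve of $\xi_f$ through $v$. For $[v]\notin S_f$, the image of this curve in $\mathbf P(V)$ has an irreducible Zariski closure $Y$ of positive dimension. The invariants of degree $w$ define a finite morphism, so two of them, $a$ and $b$, have non-constant ratio on $Y$. The elements $a^ib^{4n-i}\in P$ are then linearly independent on $Y$.

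Vanishing on $Y$ thus imposes more than $\dim\mathbf P(V)$ conditions on $h$. Consequently, for general $h\in P$ there is no common zero outside $S_f$. A general $h$ also has no zero on the finite set $S_f$. ∎

**7.8. Theorem.** *For every finite subgroup $W\subset Sp_{2n}(\mathbb C)$, the algebra $\mathcal D(\mathbf A^n)^W$ is generated by two elements.*

*Proof:* Symmetrization is a filtered linear isomorphism $\sigma:\mathbb C[V]\to\mathcal W$ which commutes with $Sp(V)\ltimes V$. Take $f,h$ as in Lemma 7.7. Then $\mathbb C[V]$ is finite over the algebra generated by the $\xi_f^{\,j}h$. In particular, the stabilizer $G_0$ of $f$ and $h$ in $Sp(V)$ is finite.

By Noether's bound, $\mathbb C[V]^W$ is generated in degrees at most $w$. So a general invariant $q$ of degree at most $w$ is fixed by no element of $G_0\setminus W$. Let $A\subseteq\mathcal W^W$ be the algebra generated by $\sigma(f)$ and $\sigma(h+q)$.

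Taking symbols of iterated commutators shows that $\operatorname{gr}A$ contains all $\xi_f^{\,j}h$. By Theorem 7.6, $A=\mathcal W^G$ for a finite group $G\subset Sp(V)\ltimes V$. Each $g\in G$ fixes $f$ and $h+q$. Its linear part fixes the leading forms $f$ and $h$. Hence $f$ is also invariant under the translation part $v$ of $g$. This gives $df(v)=df(0)=0$, and smoothness of the hypersurface forces $v=0$.

Thus $g$ lies in $G_0$ and fixes $q$, so $g\in W$. We conclude that $A=\mathcal W^G\supseteq\mathcal W^W$. ∎

**Final remark:** Finiteness over $A$ itself, rather than over $K$, entered through the maps $\lambda_j$, and Lemma 5.3 depends on them. The birational problem is therefore not covered here: does every skew subfield of finite index in the skew field of fractions of $\mathcal D(X)$ have a Galois closure? It would also be interesting to extend Theorem 7.1 to other simple quantizations, such as simple quotients of enveloping algebras.
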